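\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{mainthm}{Theorem}
\newcommand{\pf}{\noindent{\it Proof:} }
\newcommand{\eop}{\hfill$\diamond$\medskip}
\newcommand{\Conn}[1]{Conn_{#1}^{\infty}}

\begin{document}
\title{A short proof that systolic complexes and groups are aspherical at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short self-contained proof of Osajda's theorem that the higher
homotopy pro-groups at infinity of systolic complexes and groups vanish.
It uses no convexity, balls or projections. We also deduce, by a fixed point
argument, that no systolic group is simply connected at infinity.
\end{abstract}

\section{Introduction}

Systolic complexes are simply connected simplicial complexes whose links are
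flag and have no full cycles of length $4$ or $5$. They appear in the work of
Chepoi \cite{C}, Haglund \cite{H}, and Januszkiewicz and \'Swi\c{a}tkowski
\cite{JS}, and serve as a simplicial model of nonpositive curvature.

Osajda \cite{O1} found that their topology at infinity is very restricted. His
main result concerns the condition $\Conn{k}$, which asks that $k$-spheres far
enough out can be filled in the complement of a given compact set (see
Subsection \ref{inf}).

\begin{mainthm}[Theorem \ref{main} in Section \ref{atinf}]
\label{A}
For each $k\geq 2$, every locally finite systolic complex and every systolic
group satisfies $\Conn{k}$.
\end{mainthm}

In \cite{O1} this is reduced in a few lines to the asphericity of locally
$6$-large complexes, which is quoted from \cite{JS}. We keep that reduction.
The difficulty lies in the quoted theorem, and it is the proof of that theorem
that we simplify.

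The earlier proofs known to us describe the global geometry of the universal
cover. In \cite{JS} it is built by successive extensions of convex pieces, and
in \cite{O2} it is built ball by ball. Chepoi \cite{C} shows that its
$1$-skeleton is a bridged graph, so that the dismantling theorem of Anstee and
Farber \cite{AF} applies. The most elementary account we know is Prytu{\l}a's
\cite{Pr}. There minimal discs are used to prove that systolic complexes are
flag and $6$-large, and to prove the Projection Lemma, from which the
contractibility of balls is deduced.

We need none of this global information, not even flagness. A tower of covers
reduces the problem to a \emph{finite} systolic complex. Such a complex has a
vertex whose link has radius at most $2$. Otherwise one could walk straight
ahead forever, and the walk would close up to a cycle that bounds no disc. That
link is simply connected, hence contractible by induction, and so the vertex
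can be deleted. The whole argument is in Section \ref{asph}.

The tools are not new. Minimal discs and the Gauss--Bonnet formula are used as
in \cite{C,JS,Pr}. Walking straight ahead imitates the extension of geodesics
in nonpositively curved complexes without free faces \cite[Chapter II.5]{BH}.
Towers are due to Papakyriakopoulos \cite{Pa} and, for complexes, Howie
\cite{Ho}. Wise \cite{W} and Hanlon and Mart\'{\i}nez-Pedroza \cite{HM} applied
them to subgroups of systolic groups, and our tower of full subcomplexes is of
the kind used in \cite{HM}. Our contribution is the induction through links,
and the observation that with a tower it replaces the global theory.

We also reprove the main corollary of Theorem \ref{A}.

\begin{mainthm}[Theorem \ref{notsc} in Section \ref{atinf}]
\label{B}
No systolic group is simply connected at infinity.
\end{mainthm}

The deduction in \cite{O1} uses the proper Hurewicz theorem and the cohomology
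groups $H^*(G;{\bf Z}G)$. Ours uses the Lefschetz fixed point theorem instead.
We do not treat the results of \cite{O1} on chamber complexes and semistability.

\section{Preliminaries}

We use covering spaces, the theorems of Whitehead and Lefschetz \cite{Ha}, and
relative simplicial approximation \cite{Z}. The last says that a map from a
finite complex $K$ to a simplicial complex, which is simplicial on a subcomplex
$A$, is homotopic relative to $A$ to a map that is simplicial on a subdivision
of $K$ leaving $A$ undivided. No result about systolic complexes is assumed.

\subsection{Systolic complexes and groups}

Let $Y$ be a simplicial complex. We write $Y_\sigma$ for the link of a simplex
$\sigma$. The \emph{span} of a set of vertices consists of all simplices with
vertices in that set, and subcomplexes of this form are called \emph{full}.
A \emph{path} is an edge path, possibly with repeated vertices. A \emph{cycle}
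is a subcomplex homeomorphic to a circle. Simplicial maps may collapse simplices.

A complex is \emph{flag} if every finite set of pairwise adjacent vertices spans
a simplex. It is \emph{$6$-large} if it is flag and every cycle of length $4$ or
$5$ has two nonconsecutive vertices that are adjacent. It is \emph{locally
$6$-large} if the links of all nonempty simplices are $6$-large, and
\emph{systolic} if it is moreover connected and simply connected.

An action is \emph{geometric} if it is properly discontinuous and cocompact.
A group is \emph{systolic} if it has a geometric simplicial action on a systolic
complex. A geometric action has finite stabilizers and finitely many orbits of
cells, so that complex is locally finite and finite dimensional.

\begin{fact}
\label{her}
Full subcomplexes, vertex links and covers of locally $6$-large complexes are
locally $6$-large.
\end{fact}
\pf
If $Z$ is full in $Y$, then $Z_\sigma$ is full in $Y_\sigma$, and $6$-largeness
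clearly passes to full subcomplexes. For a vertex $v$ we have
$(Y_v)_\sigma=Y_{v*\sigma}$. Covering maps induce isomorphisms of links.
\eop

\subsection{Connectedness at infinity}
\label{inf}

Let $k\geq -1$. A space $Y$ satisfies $\Conn{k}$ if each compact $K\subset Y$
lies in a compact $L\subset Y$ such that every map $S^k\to Y\setminus L$ extends
to a map $B^{k+1}\to Y\setminus K$. For $k=-1$ this means that $Y$ is not
compact. The space is \emph{simply connected at infinity} if it satisfies
$\Conn{k}$ for $k=-1,0,1$.

A \emph{model} for a group $G$ is a contractible $G$-CW complex on which the
action is geometric and rigid, where \emph{rigid} means that the stabilizer of
each cell fixes it pointwise. A group has one of the properties above if its
models do. It is well known that one model suffices (see \cite{G,O1}). For
completeness we include the standard cell-by-cell proof. It plays no part in the
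statement about complexes.

\begin{lemma}
\label{model}
Let $X$ and $Z$ be models for $G$. If $X$ satisfies $\Conn{k}$, then so does $Z$.
\end{lemma}
\pf
Call a map $h\colon A\to B$ between geometric $G$-CW complexes
\emph{controlled} if for each compact $C\subset A$ there is a compact
$C'\subset B$ with $h(gC)\subset gC'$ for all $g\in G$. Composites of controlled
maps are controlled. Controlled maps are proper: we may choose $C$ with $GC=A$,
and a compact set meets $gC'$ for only finitely many $g$.

If $B$ is contractible, a controlled map $h$ from an invariant subcomplex of $A$
to $B$ extends to a controlled map on $A$. To see this, add the finitely many
missing orbits of cells in order of dimension. Let $e$ represent the next orbit,
and take $C'$ as above for $C=\partial e$. The set $C'$ contracts in a nonempty
compact set $C''$, which we enlarge to be invariant under the finite stabilizer
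of $e$. Then $gC''$ depends only on the cell $ge$, and we can extend $h$ over
this cell with values in $gC''$. The extension is controlled, since compact sets
meet only finitely many cells.

This gives proper maps $\phi\colon Z\to X$ and $\psi\colon X\to Z$, and then a
proper homotopy $H\colon Z\times[0,1]\to Z$ from the identity to $\psi\phi$.
Given a compact $K\subset Z$, apply $\Conn{k}$ in $X$ to $\psi^{-1}(K)$ to get a
compact set $L_0$. Let $L$ be the union of $\phi^{-1}(L_0)$ and the projection of
$H^{-1}(K)$ to $Z$. Any $f\colon S^k\to Z\setminus L$ is homotopic in
$Z\setminus K$ to $\psi\phi f$. The latter extends to a ball in $Z\setminus K$,
because $\phi f$ extends to a ball in $X\setminus\psi^{-1}(K)$.
\eop

\section{Asphericity of locally $6$-large complexes}
\label{asph}

\begin{lemma}
\label{cone}
A closed path $c$ of length at most $5$ in a $6$-large complex has a vertex $u$
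such that $u$ and any edge of $c$ lie in a common simplex. In particular $c$ is
null-homotopic.
\end{lemma}
\pf
Write $a\approx b$ if $a$ and $b$ are equal or adjacent. By flagness, it suffices
to find a vertex of $c$ related by $\approx$ to all the others. This is trivial
for length at most $3$.

In a cyclic sequence of four or five vertices with consecutive terms related,
some two nonconsecutive terms are related. This is clear if two terms coincide,
and otherwise it is $6$-largeness. That settles length $4$. For
$c=(a_1,\dots,a_5)$ we may assume $a_1\approx a_3$. The sequence
$(a_1,a_3,a_4,a_5)$ then gives $a_1\approx a_4$ or $a_3\approx a_5$, and we take
$u=a_1$ or $u=a_3$ respectively.
\eop

Say that a path $(u,v,w)$ in $Y$ is \emph{straight} at $v$ if no path of length
at most $2$ joins $u$ to $w$ in the link $Y_v$.

\begin{lemma}
\label{straight}
Let $\gamma$ be a cycle in a locally $6$-large complex $Y$, straight at all its
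vertices except possibly one. Then $\gamma$ is not null-homotopic.
\end{lemma}
\pf
Suppose it is. By relative simplicial approximation there are a simplicial disc
$D$ and a simplicial map $f\colon D\to Y$ taking $\partial D$ isomorphically
onto $\gamma$. Among all such fillings choose one with the fewest vertices.
Let $t(x)$ be the number of triangles of $D$ at a vertex $x$.

\smallskip
(a) \emph{No filling with the fewest vertices collapses an edge.}
Suppose that $f(x)=f(y)$ for an edge $xy$. Since $f$ is injective on
$\partial D$, we may assume that $x$ is interior. If some $3$-cycle $xyz$ is not
the boundary of a triangle of $D$, it encloses a vertex, and we replace the
enclosed disc by a single triangle. Otherwise $x$ and $y$ have exactly two
common neighbours. We then delete $x$ and triangulate the resulting polygon by
the diagonals from $y$, none of which was an edge of $D$. In both cases we get a
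simplicial disc with the same boundary and fewer vertices. The map $f$ is still
simplicial because $f(x)=f(y)$, a contradiction.

\smallskip
By (a), $f$ takes each link $D_x$ to a path of length $t(x)$ in $Y_{f(x)}$.

\smallskip
(b) \emph{If $x$ is interior, then $t(x)\geq 6$.}
Otherwise apply Lemma \ref{cone} to this closed path in $Y_{f(x)}$. It gives a
neighbour $y$ of $x$ such that $f$ stays simplicial when $f(x)$ is redefined to
be $f(y)$. The new filling has the same disc and collapses $xy$, contrary to (a).

\smallskip
(c) \emph{If $x\in\partial D$ and $\gamma$ is straight at $f(x)$, then
$t(x)\geq 3$.} Indeed, the path in $Y_{f(x)}$ joins the two neighbours of $f(x)$
on $\gamma$.

\smallskip
Let $D$ have $V$ vertices, $E$ edges and $T$ triangles. From $V-E+T=1$ and
$\sum_x t(x)=3T=2E-|\partial D|$ we get the Gauss--Bonnet formula
$$
\sum_{x\notin\partial D}\bigl(6-t(x)\bigr)+\sum_{x\in\partial D}\bigl(3-t(x)\bigr)=6 .
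$$
By (b) and (c), at most one summand is positive, and it is at most $2$. This is
a contradiction.
\eop

\begin{prop}
\label{finite}
Finite systolic complexes are contractible.
\end{prop}
\pf
We induct on the number of vertices. Let $Y$ be a finite systolic complex with
more than one vertex.

We claim that for some edge $uv$, every vertex of $Y_v$ is within distance $2$
of $u$ in $Y_v$. If not, every oriented edge $(u,v)$ extends to a straight path
$(u,v,w)$, so there is an infinite path $(v_0,v_1,\dots)$ that is straight at
$v_1,v_2,\dots$. As $Y$ is finite, there is a least $j$ with $v_j=v_i$ for some
$i<j$. Straightness excludes backtracking, so $(v_i,\dots,v_j)$ is a cycle. It is
straight except possibly at $v_i$. Since $Y$ is simply connected, this
contradicts Lemma \ref{straight}, and the claim follows.

Thus $Y_v$ has a spanning tree of depth at most $2$ rooted at $u$. Each remaining
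edge closes a path of length at most $2+1+2=5$ based at $u$, and these paths
generate $\pi_1(Y_v,u)$. By Lemma \ref{cone}, $Y_v$ is simply connected. It is
therefore systolic by Fact \ref{her}, and contractible by induction.

It follows that the cone $v*Y_v$ deformation retracts onto $Y_v$. Hence $Y$
deformation retracts onto the span of the vertices other than $v$. This span is
then simply connected, so it too is systolic, and contractible by induction.
\eop

\begin{thm}
\label{aspherical}
For $k\geq 2$, every map from $S^k$ to a locally $6$-large complex is
null-homotopic. In particular, systolic complexes are contractible.
\end{thm}
\pf
Suppose not. Then some triangulation $S$ of $S^k$ has an essential (that is, not
null-homotopic) simplicial map to a locally $6$-large complex. Fix $S$. Consider
all pairs $(Y,f)$ in which $Y$ is locally $6$-large and $f\colon S\to Y$ is
simplicial, essential and surjective on vertices. Such pairs exist, since by
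Fact \ref{her} we may replace any target by the span of the image. Each such $Y$
is connected and has no more vertices than $S$. Choose a pair for which $Y$ has
as many vertices as possible and, subject to that, as few simplices as possible.

Let $p\colon\widetilde Y\to Y$ be the universal cover. As $k\geq 2$, the map $f$
has a lift $\tilde f$. Let $Z\subset\widetilde Y$ be the span of its image. Since
$p\tilde f=f$, the pair $(Z,\tilde f)$ is again one of ours, and
$p|_Z\colon Z\to Y$ is surjective on vertices. By the first choice it is
bijective on vertices, hence injective on simplices. By the second choice it is
an isomorphism.

So $p$ has a section, and $Y$ is simply connected. By Proposition \ref{finite},
$Y$ is contractible, although $f$ is essential. This contradiction proves the
first statement. The second follows from Whitehead's theorem.
\eop

\section{Systolic complexes and groups at infinity}
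\label{atinf}

\begin{thm}
\label{main}
For each $k\geq 2$, every locally finite systolic complex and every systolic
group satisfies $\Conn{k}$.
\end{thm}
\pf
Let $X$ be a locally finite systolic complex. A compact set $K\subset X$ lies in
a finite subcomplex $A$. Let $L$ be the union of the closed simplices having a
vertex in $A$, and let $M$ be the span of the vertices not in $A$. Then $L$ is
compact and
$$
X\setminus L\ \subset\ M\ \subset\ X\setminus K .
$$
By Fact \ref{her} and Theorem \ref{aspherical}, every map $S^k\to M$ extends to a
map $B^{k+1}\to M$. Hence $X$ satisfies $\Conn{k}$.

Now let $G$ act geometrically on a systolic complex $X$. Then $X$ is locally
finite, and it is contractible by Theorem \ref{aspherical}. Its barycentric
subdivision is thus a model for $G$ satisfying $\Conn{k}$. By Lemma \ref{model},
every model satisfies it.
\eop

The next proof is a homotopical counterpart of the nonvanishing theorem for
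compactly supported cohomology in \cite{GO}. As there, cocompactness makes a
vanishing hypothesis uniform.

\begin{thm}
\label{notsc}
No systolic group is simply connected at infinity.
\end{thm}
\pf
Let $G$ act geometrically on a systolic complex $X$ of dimension $n$, and suppose
that $G$ is simply connected at infinity. By Theorem \ref{main}, $X$ then
satisfies $\Conn{k}$ for all $k\geq-1$. We construct a map $F\colon X\to X$ with
compact image and no fixed point.

Give $X$ the path metric in which simplices are regular Euclidean with unit
edges. The closed $r$-neighbourhood $N_r(\sigma)$ of a simplex is compact. Put
$r_n=0$. For $j=n,\dots,1$ choose $r_{j-1}\geq r_j+1$ so that, for every
$j$-simplex $\sigma$, each map
$\partial\sigma\to X\setminus N_{r_{j-1}-1}(\sigma)$ extends to a map
$\sigma\to X\setminus N_{r_j}(\sigma)$. This is possible by $\Conn{j-1}$, because
there are finitely many orbits of simplices. We define $F$ so that
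$$
F(\sigma)\cap N_{r_j}(\sigma)=\emptyset\qquad\mbox{for every $j$-simplex }\sigma .
$$
Fix a vertex $o$, and set $F\equiv o$ on the simplices at distance greater than
$r_0$ from $o$. They form a subcomplex containing all but finitely many
simplices. Treat the others in order of dimension. A vertex $v$ can be sent
outside $N_{r_0}(v)$ since $X$ is not compact. If $\sigma$ has dimension
$j\geq1$, then $N_{r_{j-1}-1}(\sigma)\subset N_{r_{j-1}}(\tau)$ for each of its
$(j-1)$-faces $\tau$. So $F(\partial\sigma)$ misses $N_{r_{j-1}-1}(\sigma)$, and
$F$ extends over $\sigma$ as required.

The map $F$ has no fixed point, and its image lies in a finite subcomplex $A$.
Since $X$ is contractible, $A$ contracts in a larger finite subcomplex $B$. Then
$F|_B\colon B\to B$ is null-homotopic, so its Lefschetz number is $1$ and it has
a fixed point. This is a contradiction.
\eop

\end{document}
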